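\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}

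\begin{document}

\title{A short proof of pro-modularity in the residually reducible case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an abelian totally real field of even degree $d$ in which an odd prime $p$ splits completely. X.~Zhang proved that, when $d$ is large compared with the number of tame places, the components of dimension at least $1+2d$ of the fixed-determinant pseudo-deformation ring of $\mathbf 1+\bar\chi$ are pro-modular and have dimension $1+2d$. Zhang deduced that the deformation rings of non-split residual extensions are pro-modular complete intersections. We give a shorter proof of both statements, under slightly weaker numerical hypotheses. The new ingredient is a pair of functions at each place above $p$ whose vanishing forces local reducibility and fixes the weight. These functions bound the dimension at once, and they let one argument on the generic fibre treat the generic and the cyclotomic local types together.
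\end{abstract}

\maketitle

\section{Introduction}

A big $R=\T$ theorem says that a space of $p$-adic Galois representations, with no condition imposed at $p$, is the spectrum of a Hecke algebra. When the residual representation is reducible, the Galois side is a pseudo-deformation ring. Such a ring has no useful presentation at its closed point, and it is studied one irreducible component at a time. A prime, or a component, is called \emph{pro-modular} if it lies in the spectrum of the big Hecke algebra.

Skinner--Wiles \cite{SW} and Pan \cite{Pan} provide two tools for this study. The first is a finiteness and modularity theorem for the ordinary locus. The second is a patching theorem, which carries pro-modularity across certain one-dimensional primes of characteristic $p$, called nice primes. What remains is a geometric problem: to join a given component to an ordinary modular point, and to find nice primes along the way. This paper gives a short solution of that problem.

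\subsection*{Motivation}

The problem was first solved, for all large components over a fixed field, by Zhang \cite{Z1}, who was motivated by Deo's theorem over $\Q$ \cite{Deo}. That proof has two branches. If $\bar\chi$ is generic at the places above $p$, local reducibility is one equation at each place, and every large component contains an ordinary family. If $\bar\chi$ is cyclotomic there, two equations are needed, and the dimension count leaves only a one-dimensional ordinary prime. Three cases then arise according to the nature of this prime. The hardest uses deformation rings of reducible representations in characteristic zero, and the passage between different extension classes in \cite[\S7.4]{Pan}. In the cyclotomic branch, the upper bound for the dimension is extracted from the proof of the patching theorem.

Two later papers of Zhang are the closest to this one. In \cite{Z2}, a potential form of the theorem, including the exceptional type at $p=3$, is proved over an auxiliary field of large degree. There, ordinarity is imposed one place at a time, and the ordinary points at which this induction ends are treated by separate arguments. In \cite{Z3}, a big $R=\T$ theorem at a suitable tame level is obtained from the vanishing of adjoint Selmer groups, but the cyclotomic type is excluded.

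\subsection*{Main results}

Let $p$ be an odd prime, and let $F$ be an abelian totally real field of even degree $d$ in which $p$ splits completely. Fix a finite set $\Sigma$ of finite places containing the set $\Sigma_p$ of places above $p$. Put $s=|\Sigma\setminus\Sigma_p|$ and $G=\Gal(F_\Sigma/F)$, where $F_\Sigma$ is the maximal extension unramified outside $\Sigma$ and infinity. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $\F$. Let $\chi:G\to\cO^\times$ be a continuous totally odd character with reduction $\bar\chi$. We assume throughout that:
\begin{enumerate}[label=(\alph*)]
\item for $v\in\Sigma\setminus\Sigma_p$, we have $p\mid\operatorname{Nm}(v)-1$, the character $\chi$ is unramified at $v$, and $\bar\chi(\Frob_v)=1$;
\item $\bar\chi$ extends to $G_\Q$;
\item for $v\mid p$, the restriction $\chi|_{G_v}$ is de Rham and $\bar\chi|_{G_v}\notin\{\mathbf 1,\omega^{-1}\}$.
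\end{enumerate}
Let $T:G\to R$ be the universal pseudo-deformation of $\mathbf 1+\bar\chi$ with determinant $\chi$. Put $m=\dim_\F H^1(G,\F(\bar\chi^{-1}))$. A non-zero class $x$ in this group defines a non-split representation $\rho_x=\left(\begin{smallmatrix}1&*\\0&\bar\chi\end{smallmatrix}\right)$, and $R_x$ denotes its universal deformation ring with determinant $\chi$. Pro-modularity is defined in Definition~\ref{def:pm}.

\begin{mainthm}
Suppose that $d\geq\max\{4,6s+2\}$.
\begin{enumerate}
\item Each irreducible component of $\Spec R$ of dimension at least $1+2d$ is pro-modular, and its dimension equals $1+2d$.
\item Suppose also that $m<2d$, and let $x\neq0$. Then all primes of $R_x$ are pro-modular, and $R_x$ is a local complete intersection of dimension $1+2d$.
\end{enumerate}
\end{mainthm}

This contains the main theorem of \cite{Z1}, which assumes $d\geq7s+4$ and, in part (2), $m\leq2d-2$.

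\subsection*{The proof strategy and its relation to earlier work}

Let $X\subset\Spec R$ be the open set of primes of characteristic zero at which $T$ is irreducible. We prove that all of $X$ is pro-modular, in three steps.

\emph{First, two functions at each place above $p$.} For $v\mid p$ we find $f_v,w_v\in\fm_R$ whose common zeros are reducible at $v$ and have a fixed weight there (Lemma~\ref{lem:two}). In the cyclotomic case the local pseudo-deformation ring is a quadric $fz+aw=0$, with reducibility ideal $(f,a)$ and weight variable $w$. Imposing reducibility and fixing the weight seems to take three equations. However, the two equations $f=0$ and $w=a$ already give $a^2=0$. Ordinary finiteness then shows that $\pi$ and these $2d$ functions cut out the closed point, so that $\dim R\leq1+2d$. This is the only step in which we distinguish the local types.

\emph{Second, a modular point on each connected component of $X$.} We impose reducibility one place at a time, and recover the lost dimension by Galois cohomology. This idea is taken from \cite{Z2}, as is the use of the vanishing of $H^0(\ad^0\rho(1))$ in characteristic zero. What is new is that we cut by $f_v$ and $w_v$. By the first step, the process then never leaves $X$. Thus neither reducible points nor ordinary points of characteristic $p$ need any treatment, and the tame type never changes.

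\emph{Third, propagation.} The dimension bound makes $X$ Cohen--Macaulay, so its components are linked in codimension one. Each link contains a nice prime. Propagation by connectedness goes back to \cite{SW}, and is used in \cite{Pan,Z1,Z2}. Our construction of nice primes rests on the integrality argument of \cite[Proposition~2.1.5]{Z1}. We apply it once, at an extremal prime, to obtain a true representation over a normal ring. This replaces the partitions, roots of unity and successive changes of lattice in \cite{Z1}.

Bounding an unrestricted deformation ring through the finiteness of a quotient is B\"ockle's method \cite{Bo}; see also \cite{Deo}. Over $\Q$, Zhang \cite{Z3} deduces from ordinary finiteness that the global pseudo-deformation ring is finite over the local one. That amounts to three parameters at $p$, where our first step uses two.

The substantial results that we quote are also inputs to \cite{Z1}. They are Pan's theorems on the dimension of Hecke algebras, on nice primes and on the ordinary locus (Theorems~\ref{thm:patch} and~\ref{thm:ord}), and Pa\v{s}k\=unas's description of the local rings (Theorem~\ref{thm:local}). Only their statements are needed. No result of \cite{Z1,Z2,Z3} or of \cite[\S7]{Pan} is used.

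\subsection*{Organization}

Section~2 proves the specialization result that produces nice primes. Section~3 contains the deformation theory, and uses nothing automorphic. Section~4 states Pan's theorems and carries out the three steps.

\subsection*{Notation and conventions}

We write $G_v$ and $I_v$ for the local Galois and inertia groups at $v$, and $k(v)$ for the residue field. The $p$-adic and mod $p$ cyclotomic characters are $\epsilon$ and $\omega$. As in \cite{Pan}, Frobenius elements are geometric and correspond to uniformizers, and $\epsilon$ has Hodge--Tate weight $-1$.

The dimension of a prime $\fp$ of a ring $A$ is $\dim A/\fp$, and $k(\fp)$ is its residue field. We use the following facts without comment. A complete noetherian local domain is catenary, and its normalization is finite over it and local. Every non-empty open subset of the punctured spectrum of a noetherian local ring contains a one-dimensional prime.

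As in \cite{Z1}, pro-modularity is tested after a finite extension of $\cO$. Such an extension changes $R$ and $R_x$ by a finite flat base change, which affects neither the dimensions of components nor the complete intersection property. We therefore assume that $\cO$ contains the values of all characters of $p$-power order of the groups $k(v)^\times$, $v\in\Sigma\setminus\Sigma_p$.

\section{Pseudo-representations}

\subsection{Matrix entries}\label{ss:entries}

We recall the formalism of \cite[\S2.1]{Pan}, which is due to Wiles. Fix a complex conjugation $c\in G$ and put
\[
\alpha(g)=\tfrac12\bigl(T(g)+T(cg)\bigr),\qquad
\delta(g)=T(g)-\alpha(g),\qquad
y(g,h)=\alpha(gh)-\alpha(g)\alpha(h).
\]
Modulo $\fm_R$ we have $\alpha=1$, $\delta=\bar\chi$ and $y=0$. Let $J$ be the ideal generated by the values of $y$. A prime of $R$ is \emph{reducible} if it contains $J$, and \emph{irreducible} otherwise. If $\fp$ is irreducible, then $T\bmod\fp$ is the trace of an absolutely irreducible representation of determinant $\chi$,
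\[
\rho_\fp=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:G\to\GL_2(k(\fp)),
\qquad \rho_\fp(c)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\qquad \beta(g)\gamma(h)=y(g,h).
\]
We may rescale it, replacing $(\beta,\gamma)$ by $(\lambda\beta,\lambda^{-1}\gamma)$ for any $\lambda\in k(\fp)^\times$.

\begin{lem}\label{lem:red}
We have $\dim R/J\leq2$ and $\dim R/(J,\pi)\leq1$.
\end{lem}

\begin{proof}
Modulo $J$, the function $\alpha$ is a character and $T=\alpha+\chi\alpha^{-1}$. Since traces generate $R$ topologically, $R/J$ is a quotient of $\cO[[\Gamma]]$, where $\Gamma$ is the maximal abelian pro-$p$ quotient of $G$. This group has $\Z_p$-rank one, because Leopoldt's conjecture holds for abelian fields \cite{Br}.
\end{proof}

\subsection{Specialization}

For a prime $\fp$ containing $\pi$, let $A(\fp)$ be the normalization of $R/\fp$. It contains a unique copy of its finite residue field, whose elements we call \emph{constants}. They are the elements of $A(\fp)$ that are algebraic over $\F_p$.

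Let $\fq\ni\pi$ be irreducible and one-dimensional. A \emph{non-split lattice} at $\fq$ is a continuous representation $G\to\GL_2(A(\fq))$ that is isomorphic to $\rho_\fq$ over $k(\fq)$, and whose reduction is upper triangular and non-split. We use the following form of Ribet's construction \cite{Ri}.
\begin{equation}\label{eq:ribet}
\text{If $\beta(G)\subset A(\fq)$ and $\beta(g_0)=1$ for some $g_0$, then $\rho_\fq$ is a non-split lattice.}
\end{equation}
Indeed, $\gamma(h)=y(g_0,h)$ lies in the maximal ideal, so the reduction is upper triangular. A stable complement to the first basis vector would be the other eigenline of $c$, and $g_0$ moves that line. Continuity holds because $\beta$ is a scalar multiple of $y(\,\cdot\,,h)$ for a suitable $h$. The same statement holds with $\gamma$ in place of $\beta$, after exchanging the basis vectors.

\begin{prop}\label{prop:spec}
Let $\theta_1,\dots,\theta_r\in G$. Let $B\subset V(\pi)$ be a closed subset of dimension at most $e$ that contains $V(J,\pi)$. Let $\fp\ni\pi$ be a prime of dimension greater than $e+3r$. Then there are a one-dimensional prime $\fq\supset\fp$ outside $B$ and a non-split lattice at $\fq$ in which the matrices of $\theta_1,\dots,\theta_r$ have constant entries.
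\end{prop}

\begin{proof}
Consider the list of $3r$ ideals
\[
(\alpha(\theta_i)-1),\qquad (y(\theta_i,h):h\in G),\qquad (y(g,\theta_i):g\in G)\qquad(1\leq i\leq r).
\]
For a prime $\fr$, let $n(\fr)$ be the number of terms of this list not contained in $\fr$. If $\fr$ is irreducible, these ideals lie in $\fr$ exactly when $\alpha(\theta_i)-1$, $\beta(\theta_i)$ and $\gamma(\theta_i)$, respectively, vanish for $\rho_\fr$. Enlarging $\fp$, we may assume that it is maximal among the primes satisfying
\begin{equation}\label{eq:room}
\dim R/\fp>e+n(\fp).
\end{equation}
Then $\fp\notin B$, so $\fp$ is irreducible.

Suppose first that all the matrices $\rho_\fp(\theta_i)$ are diagonal. By \eqref{eq:room}, the elements $\alpha(\theta_i)-1$ cut out a subset of $V(\fp)$ of dimension greater than $e$. Choose in it a one-dimensional prime $\fq\notin B$. Then $\rho_\fq(\theta_i)=\operatorname{diag}(1,\bar\chi(\theta_i))$ for every scaling. The valuations of the $\beta(g)$ are bounded below, since $\beta(g)\gamma(h)\in A(\fq)$ and $\gamma\neq0$. Rescale so that a value of least valuation becomes $1$, and apply \eqref{eq:ribet}.

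Otherwise, by symmetry between $\beta$ and $\gamma$, we may suppose that $\beta(\theta_1)\neq0$. Rescale $\rho_\fp$ so that $\beta(\theta_1)=1$. Then $\gamma(h)=y(\theta_1,h)$ lies in $A=A(\fp)$ for all $h$. We claim that $\beta$ also takes values in $A$. If not, since $A$ is normal, some $\beta(g)$ has a pole at a height-one prime $\fP$. As $\beta(g)\gamma(h)\in A$, we get $y(\theta_1,h)=\gamma(h)\in\fP$ for all $h$. The inverse image $\fp'\subset R$ of $\fP$ then satisfies
\[
\dim R/\fp'=\dim R/\fp-1,\qquad n(\fp')\leq n(\fp)-1.
\]
This contradicts the maximality of $\fp$, and proves the claim.

So $\rho_\fp$ takes values in $\GL_2(A)$. From each entry $\alpha(\theta_i)$, $\beta(\theta_i)$, $\gamma(\theta_i)$ subtract the constant to which it reduces. At most $n(\fp)$ of these differences are non-zero, so they cut out a subset of $\Spec A$ of dimension greater than $e$. Since $A$ is finite over $R$, this subset contains a one-dimensional prime $\fQ$ whose inverse image $\fq\subset R$ lies outside $B$. Modulo $\fQ$, three entries of each $\rho_\fp(\theta_i)$ are constant. So is the fourth, because $\alpha(\theta_i)=1$ and the determinant is $\bar\chi(\theta_i)$.

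It remains to descend to $A(\fq)$. As $\fq$ is irreducible, there is an $h$ with $\gamma(h)\notin\fQ$. Modulo $\fQ$, each $\beta(g)=y(g,h)/y(\theta_1,h)$ lies in $k(\fq)$ and is integral over $R/\fq$, so it lies in $A(\fq)$. Thus $\rho_\fp\bmod\fQ$ is a scaling of $\rho_\fq$ to which \eqref{eq:ribet} applies.
\end{proof}

\section{Galois deformation theory}

We use local and global duality and the Euler characteristic formulas \cite[Chapters VII and VIII]{NSW}, both for finite coefficients and, by passage to the limit, for $p$-adic coefficients.

\subsection{Deformation rings of non-split extensions}

\begin{prop}\label{prop:Rx}
Let $x\neq0$.
\begin{enumerate}
\item For some $n$, the ring $R_x$ is a quotient of $\cO[[X_1,\dots,X_n]]$ by $n-2d$ equations.
\item If $m<2d$ and $\fP$ is a minimal prime of $R_x$, with inverse image $\fp\subset R$, then
\[
1+2d\leq\dim R_x/\fP\leq\dim R/\fp.
\]
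\end{enumerate}
\end{prop}

\begin{proof}
Put $h^i=\dim H^i(G,\ad^0\rho_x)$. Then $h^0=0$, and total oddness gives $h^1-h^2=2d$. So (1) is Mazur's presentation \cite[Proposition~2]{Maz}. It implies the first inequality in (2).

Choose a basis in which $\rho_x(c)=\operatorname{diag}(1,-1)$ and some $g_0\in G$ has upper right entry $1$. Every deformation has a unique representative $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with the same two properties. For the universal one, $\alpha$, $\delta$ and $\gamma=y(g_0,\,\cdot\,)$ come from $R$. Hence $R_x$ is topologically generated over $R$ by finitely many values $\beta(g_i)$.

Modulo $\fm_R$ we have $\alpha=1$, $\delta=\bar\chi$ and $\gamma=0$. A tangent vector of $R_x/\fm_RR_x$ is therefore determined by a cocycle with values in $\F(\bar\chi^{-1})$ that vanishes at $c$ and at $g_0$. The cocycles vanishing at $c$ form a space of dimension $m$, and the one defining $\rho_x$ does not vanish at $g_0$. So $\dim R_x/\fm_RR_x\leq m-1$. By Lemma~\ref{lem:red} and \cite[Theorem~15.1]{Mat},
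\[
\dim R_x/JR_x\leq2+(m-1)<1+2d.
\]
Thus $\fp$ is irreducible. For a suitable $h$, each $\beta(g_i)=y(g_i,h)/y(g_0,h)$ then lies in $k(\fp)$ modulo $\fP$. So $R_x/\fP$ is a quotient of a completed local ring of a finitely generated $R/\fp$-subalgebra of $k(\fp)$. Such an algebra has dimension at most $\dim R/\fp$, by the dimension inequality \cite[Theorem~15.5]{Mat}.
\end{proof}

\subsection{Dihedral primes and tame types}

\begin{lem}\label{lem:dih}
There is a closed subset $B\subset V(\pi)$ of dimension at most $d$, containing $V(J,\pi)$, with the following property. If $\fq\in V(\pi)\setminus B$ is one-dimensional, then $\rho_\fq$ is not induced from a quadratic extension of $F$, even after a finite extension of $k(\fq)$.
\end{lem}

\begin{proof}
Let $\fq\ni\pi$ be one-dimensional and irreducible, and suppose that $\rho_\fq$ is induced from a character $\eta$ of $G_L$. Its trace vanishes outside $G_L$, hence so does $1+\bar\chi$. Thus $\bar\chi$ is the quadratic character of $L/F$. If $\bar\chi$ is not quadratic, we may therefore take $B=V(J,\pi)$.

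Otherwise $L$ is the CM field cut out by $\bar\chi$. The character $\eta$ is residually trivial, and $\eta\eta^c=\bar\chi|_{G_L}=1$. So $\eta$ factors through the largest abelian pro-$p$ quotient $\Gamma^-$ of $\Gal(F_\Sigma/L)$ on which $c$ acts by inversion. By class field theory, the rank of $\Gamma^-$ is at most that of the minus part of $(\cO_L\otimes\Z_p)^\times$, which is $d$. Inducing the tautological character gives a map $R\to\F[[\Gamma^-]]$. It is finite, since its image contains $[g]+[g]^{-1}$ for all $g\in\Gamma^-$. The image of $\Spec\F[[\Gamma^-]]$ is therefore closed of dimension at most $d$, and it contains every $\fq$ as above. Let $B$ be its union with $V(J,\pi)$.
\end{proof}

A \emph{tame type} is a family $\xi=(\xi_v)_{v\in\Sigma\setminus\Sigma_p}$ of characters $\xi_v:k(v)^\times\to\cO^\times$ of $p$-power order. We view $\xi_v$ as a character of $I_v$. Let $R_\xi$ be the largest quotient of $R$ over which $T|_{I_v}=\xi_v+\xi_v^{-1}$ for all $v\in\Sigma\setminus\Sigma_p$.

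\begin{lem}\label{lem:type}
The sets $\Spec R_\xi[1/p]$ cover $\Spec R[1/p]$, and are open and closed in it.
\end{lem}

\begin{proof}
These closed sets are finite in number. Any two are equal or disjoint, because the functions $\xi_v+\xi_v^{-1}$ take values in $\cO$. It is therefore enough to show that they contain each closed point of the Jacobson scheme $\Spec R[1/p]$.

At such a point, $T$ is the trace of a representation $\rho$ over the integers of a $p$-adic field. Let $v\in\Sigma\setminus\Sigma_p$ and $q=\operatorname{Nm}(v)$. As $\bar\chi|_{G_v}=1$, the group $\rho(G_v)$ is pro-$p$. Hence $\rho(I_v)$ is topologically generated by one element, which is conjugate to its $q$-th power. Its eigenvalues are $\zeta^{\pm1}$, where $\zeta$ reduces to $1$ and $\zeta^q=\zeta^{\pm1}$. So $\zeta$ is a root of unity of $p$-power order. Since $p\nmid q+1$, we get $\zeta^{q-1}=1$, and $\zeta$ defines the required character $\xi_v$.
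\end{proof}

\subsection{Local pseudo-deformation rings}\label{ss:local}

Let $v\mid p$. Let $P_v$ be the universal pseudo-deformation ring of $(\mathbf 1+\bar\chi)|_{G_v}$ with determinant $\chi$; it maps to $R$. Since $\bar\chi|_{G_v}\neq1$, there is a smallest ideal $J_v\subset P_v$ modulo which the universal trace is a sum of two characters lifting $\mathbf 1$ and $\bar\chi$, and these characters are unique \cite[Proposition~1.5.1]{BC}. Call them $\psi_v$ and $\chi\psi_v^{-1}$. Thus $P_v/J_v$ is the universal deformation ring of the trivial character of $G_v=G_{\Q_p}$:
\[
P_v/J_v=\cO[[t_v,u_v]],\qquad t_v=\psi_v(1+p)-1,\qquad u_v=\psi_v(p)-1.
\]
Put $D_v=V(J_vR)$. For $S\subset\Sigma_p$ put $D_S=\bigcap_{v\in S}D_v$, with $D_\varnothing=\Spec R$.

Fix $g_v\in G_v$ with $\bar\chi(g_v)\neq1$. By Hensel's lemma, its characteristic polynomial has roots $\mu,\mu'\in R$ lifting $1$ and $\bar\chi(g_v)$. Suppose that $T|_{G_v}$ is a sum of two characters over a domain containing $R/\fp$. Then one of them is $g\mapsto(T(g_vg)-\mu'T(g))/(\mu-\mu')$, which takes values in $R/\fp$ and lifts $\mathbf 1$. Hence $\fp\in D_v$.

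\begin{thm}[Pa\v{s}k\=unas {\cite[Appendix~B]{Pas}}]\label{thm:local}
If $\bar\chi|_{G_v}\notin\{\mathbf 1,\omega^{\pm1}\}$, then $J_v$ is principal. If $\bar\chi|_{G_v}=\omega$ and $p\geq5$, then
\[
P_v\cong\cO[[a_0,a_1,z_0,z_1]]/(pa_0+a_0z_0+a_1z_1),\qquad J_v=(a_0,a_1).
\]
\end{thm}

The presentation in the second case comes from a computation of B\"ockle. By hypothesis (c), one of the two cases applies, since $\omega=\omega^{-1}$ when $p=3$.

\begin{lem}\label{lem:two}
There are $f_v,w_v\in\fm_R$ and $\tau_v\in\pi\cO$ such that
\[
V(f_v,w_v)\subset D_v\subset V(f_v)
\qquad\text{and}\qquad
w_v\equiv t_v-\tau_v\pmod{J_vR}.
\]
\end{lem}

\begin{proof}
We construct the elements in $P_v$. If $J_v$ is principal, let $f_v$ be a generator, let $w_v$ be a lift of $t_v$, and let $\tau_v=0$.

In the other case, take $z_0+p$ as a new coordinate $z_0$, so that the relation becomes $a_0z_0+a_1z_1=0$. In $P_v/J_v=\cO[[z_0,z_1]]$ write
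\[
t_v=\tau_v+\lambda_0z_0+\lambda_1z_1,\qquad \tau_v\in\pi\cO,\quad\lambda_i\in\cO[[z_0,z_1]].
\]
Since $t_v$ is one of a pair of coordinates of this ring, some $\lambda_i$ is a unit. By symmetry we may suppose that it is $\lambda_1$. Put
\[
f_v=\lambda_1a_0-\lambda_0a_1,\qquad w_v=\lambda_0z_0+\lambda_1z_1-a_1.
\]
Then $J_v=(f_v,a_1)$ and $w_v\equiv t_v-\tau_v\pmod{J_v}$. Moreover,
\[
z_0f_v+a_1w_v+a_1^2=\lambda_1(a_0z_0+a_1z_1)=0.
\]
So a prime containing $f_v$ and $w_v$ contains $a_1$, and therefore contains $J_v$.
\end{proof}

\subsection{Irreducible points of characteristic zero}

Recall that $X$ is the complement of $V(\pi)\cup V(J)$ in $\Spec R$.

\begin{prop}\label{prop:def}
Let $\fp\in X$ be one-dimensional, and put $K=k(\fp)$.
\begin{enumerate}
\item For some $n$, the completion $\widehat{R_\fp}$ is a quotient of $K[[X_1,\dots,X_n]]$ by $n-2d$ equations.
\item If $\fp\in D_S$, then $\fp$ lies on an irreducible closed subset of $D_S$ of dimension at least $1+2d-|S|$.
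\end{enumerate}
\end{prop}

\begin{proof}
Write $\rho=\rho_\fp$. The ring $\widehat{R_\fp}$ pro-represents the deformations of $\rho$ with determinant $\chi$ to Artinian local $K$-algebras with residue field $K$; this is \cite[\S2.2]{Pan}, after extending coefficients to $K$ and fixing the determinant. For each $v\in S$ choose a $G_v$-stable line $\ell_v\subset K^2$. Since $\rho(g_v)$ has distinct eigenvalues, in any deformation $\ell_v$ lifts to a unique $g_v$-stable line. Requiring these lifts to be $G_v$-stable defines a quotient $R'$ of $\widehat{R_\fp}$.

Put $N_v=\Hom(\ell_v,K^2/\ell_v)$, a one-dimensional quotient of $\ad^0\rho|_{G_v}$. Let $H^i_S$, of dimension $h^i_S$, be the cohomology of the complex of continuous cochains
\[
\operatorname{Cone}\Bigl(C^\bullet(G,\ad^0\rho)\longrightarrow\bigoplus_{v\in S}C^\bullet(G_v,N_v)\Bigr)[-1].
\]
The tangent space of $R'$ is $H^1_S$, and obstructions lie in $H^2_S$. To see the latter, consider a small extension with kernel $I$. Lift the representation to a continuous map $\tilde\rho$ of determinant $\chi$, and lift the lines arbitrarily. The failure of $\tilde\rho$ to be multiplicative is a $2$-cocycle in $\ad^0\rho\otimes I$. Its image in $N_v\otimes I$ is the coboundary of the $1$-cochain that measures how $\tilde\rho|_{G_v}$ moves the lifted line. Together these define a class in $H^2_S\otimes I$, which vanishes exactly when the choices can be corrected to a representation with stable lines. By the argument of \cite[Proposition~2]{Maz}, $R'$ is a quotient of a power series ring over $K$ in $h^1_S$ variables by $h^2_S$ equations.

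We have $H^0_S=0$, because $\rho$ is absolutely irreducible. Also $H^0(G,\ad^0\rho(1))=0$, because $\rho$ and $\rho(1)$ are irreducible with different determinants. By Poitou--Tate duality, $H^2(G,\ad^0\rho)$ then surjects onto $\bigoplus_{v\in\Sigma}H^2(G_v,\ad^0\rho)$. By local duality, the latter group surjects onto $\bigoplus_{v\in S}H^2(G_v,N_v)$. Hence $H^i_S=0$ for $i\geq3$. The global Euler characteristic of $\ad^0\rho$ is $-2d$, and the local one of each $N_v$ is $-1$. Therefore
\[
h^1_S-h^2_S=2d-|S|.
\]

Taking $S=\varnothing$ gives (1). In general, choose a prime of $R'$ of dimension at least $2d-|S|$, and let $\fz\subset\fp$ be its inverse image in $R$. Over $R'$, each $T|_{G_v}$ with $v\in S$ is a sum of two characters, so $\fz\in D_S$. The quotient of $R'$ by the chosen prime is a quotient of the completion of $(R/\fz)_\fp$. Hence $\dim R/\fz\geq1+2d-|S|$, and $V(\fz)$ is as required in (2).
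\end{proof}

\section{Pro-modularity}

\subsection{Hecke algebras}

Let $\mathcal D$ be the quaternion algebra over $F$ ramified precisely at infinity. Let $U^p$ be the tame level that is the upper triangular Iwahori subgroup at the places of $\Sigma\setminus\Sigma_p$, and $\GL_2(\cO_{F_v})$ elsewhere. A tame type $\xi$ gives a character of $U^p$, whose component at $v\in\Sigma\setminus\Sigma_p$ sends $(u_{ij})$ to $\xi_v(u_{11}/u_{22})$.

Consider the $\cO/\pi^n$-valued automorphic forms on $\mathcal D^\times$ with central character $\chi\epsilon$ that transform by $\xi$ under $U^p$ and are fixed by a small open subgroup $U_p$ at $p$. The operators $T_v$, $v\notin\Sigma$, generate an algebra of endomorphisms of this space. The inverse limit over $n$ and $U_p$ is the big Hecke algebra of \cite[\S\S3.3, 3.7]{Pan}. Let $\T_\xi$ be its localization at the ideal generated by $\pi$ and the elements $T_v-1-\chi(\Frob_v)$, with $\T_\xi=0$ if this is the unit ideal. There is a surjection $R_\xi\to\T_\xi$ sending $T(\Frob_v)$ to $T_v$ \cite[\S4.1]{Pan}. We regard $\Spec\T_\xi$ as a closed subset of $\Spec R$.

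\begin{defn}\label{def:pm}
A prime of $R$ is \emph{pro-modular} if it lies in $\Spec\T_\xi$ for some $\xi$. A component is pro-modular if its generic point is. A prime of $R_x$ is pro-modular if its inverse image in $R$ is.
\end{defn}

\begin{thm}[Pan]\label{thm:patch}
Let $\xi$ be a tame type with $\T_\xi\neq0$.
\begin{enumerate}
\item Every irreducible component of $\Spec\T_\xi$ has dimension at least $1+2d$.
\item Let $\fq\in\Spec\T_\xi$ be a one-dimensional irreducible prime containing $\pi$. Suppose that $\rho_\fq$ is not induced from a quadratic extension of $F$. Suppose also that there is a non-split lattice at $\fq$ on which $G_v$ acts by constant matrices for every $v\in\Sigma\setminus\Sigma_p$. Then the kernel of $(R_\xi)_\fq\to(\T_\xi)_\fq$ is nilpotent. In particular, every prime of $R_\xi$ contained in $\fq$ lies in $\Spec\T_\xi$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem~3.6.1 and \S3.7]{Pan}. The primes in (2) are nice in the sense of \cite[\S4.1]{Pan}, and the assertion is the main theorem of that subsection. For $p=3$, both results require $\bar\chi|_{G_v}\neq\omega^{\pm1}$, which follows from (c).

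\subsection{The ordinary case}

Put $R^{\mathrm{ord}}=R/\sum_{v\mid p}J_vR$, so that $\Spec R^{\mathrm{ord}}=D_{\Sigma_p}$. This is an algebra over $\Lambda=\cO[[t_v:v\mid p]]$, a domain of dimension $1+d$. Hypothesis (b) enters through the following result, which extends \cite{SW}.

\begin{thm}[{\cite[Theorem~5.1.1]{Pan}}]\label{thm:ord}
\leavevmode
\begin{enumerate}
\item $R^{\mathrm{ord}}$ is finite over $\Lambda$.
\item Let $\fp\in X\cap D_{\Sigma_p}$ be one-dimensional. Suppose that for each $v\mid p$ we have $\rho_\fp|_{G_v}\cong\left(\begin{smallmatrix}\varphi_v&*\\0&\varphi'_v\end{smallmatrix}\right)$, where $\varphi_v$ is de Rham and has strictly smaller Hodge--Tate weight than $\varphi'_v$. Then $\rho_\fp$ arises from a Hilbert modular form, up to twist.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:level}
A prime $\fp$ as in (2) is pro-modular, for the usual reason. Since $\rho_\fp$ has distinct integral Hodge--Tate weights, the twist is algebraic, and $\rho_\fp$ is attached to a regular algebraic cuspidal representation $\Pi$. By Lemma~\ref{lem:type}, $\fp\in\Spec R_\xi$ for some $\xi$. By local--global compatibility \cite{Ca,Ta}, $\Pi$ is unramified outside $\Sigma$. For $v\in\Sigma\setminus\Sigma_p$, either $\Pi_v$ is a principal series with characters $\xi_v^{\pm1}$ on the units, or $\xi_v=1$ and $\Pi_v$ is an unramified twist of the Steinberg representation. So $\Pi$ contains a vector on which $U^p$ acts by $\xi$. Its Jacquet--Langlands transfer to $\mathcal D^\times$ occurs in the locally algebraic vectors of the completed cohomology \cite[\S3]{Pan}, and therefore $\fp\in\Spec\T_\xi$.
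\end{rem}

\begin{prop}\label{prop:param}
The elements $\pi$ and $f_v,w_v$ $(v\mid p)$ generate an $\fm_R$-primary ideal. Consequently $\dim R/\pi\leq2d$ and $\dim R\leq1+2d$, and $R_\fp$ is Cohen--Macaulay for every $\fp\in X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:two}, a prime containing these elements belongs to $\Spec R^{\mathrm{ord}}$ and lies over the maximal ideal of $\Lambda$. By Theorem~\ref{thm:ord}(1), it is $\fm_R$. The two bounds follow.

If $\fp\in X$ is one-dimensional, then $\dim R_\fp\leq2d$. So the equations in Proposition~\ref{prop:def}(1) form a regular sequence, and $R_\fp$ is Cohen--Macaulay. Every other local ring of $X$ is a localization of one of these.
\end{proof}

The next lemma is the standard way of finding a classical point in an ordinary family; compare \cite[\S7.2]{Pan}.

\begin{lem}\label{lem:family}
Let $Z\subset D_{\Sigma_p}$ be an irreducible closed subset of dimension at least $1+d$ that meets $X$. Then $Z\cap X$ contains a pro-modular prime.
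\end{lem}

\begin{proof}
The map $Z\to\Spec\Lambda$ is finite. Hence it is surjective, and $\dim Z=1+d$. Let $\fz\in X$ be the generic point of $Z$. For each $v\mid p$, label the characters $\psi_v$ and $\chi\psi_v^{-1}$ as $\varphi_v$ and $\varphi'_v$, in such a way that $\varphi_v$ is a subrepresentation of $\rho_\fz|_{G_v}$. Extending $T$ linearly, we have in $R/\fz$
\[
T\bigl((g-\varphi_v(g))(g_v-\varphi'_v(g_v))\,h\bigr)=0\qquad(g\in G_v,\ h\in G).
\]
For any $\fp\in Z\cap X$, the matrices $\rho_\fp(h)$ span $M_2(k(\fp))$. So this identity shows that $G_v$ acts through $\varphi_v$ on the image of $\rho_\fp(g_v)-\varphi'_v(g_v)$, which is a line.

Consider the points of $\Spec\Lambda$ given by $t_v=(1+p)^{k_v}-1$ with $k_v\in\Z$. Above such a point, $\psi_v$ agrees with $\epsilon^{k_v}$ on an open subgroup of $I_v$, so $\varphi_v$ and $\varphi'_v$ are de Rham. Their weights satisfy the inequality in Theorem~\ref{thm:ord}(2) when each $k_v$ lies in a suitable half-line. The points with this property are Zariski dense in $\Spec\Lambda$, by Weierstrass preparation in each variable. On the other hand, the image of $Z\setminus X$ is closed of dimension at most $d$. Choose one of these points outside that image. Any prime of $Z$ above it is one-dimensional, lies in $X$, and is pro-modular by Remark~\ref{rem:level}.
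\end{proof}

\subsection{The pro-modularity of deformation rings}

From now on we assume that $d\geq\max\{4,6s+2\}$.

\begin{prop}\label{prop:seed}
Every connected component $Y$ of $X$ contains a pro-modular prime.
\end{prop}

\begin{proof}
Choose $S\subset\Sigma_p$ maximal such that $Y$ meets $D_S$. Since $Y$ is open, $Y\cap D_S$ contains a one-dimensional prime. By Proposition~\ref{prop:def}(2), this prime lies on an irreducible closed set $Z\subset D_S$ with $\dim Z\geq1+2d-|S|$. The set $Z\cap X$ is irreducible, so it is contained in $Y$. If $S=\Sigma_p$, we conclude by Lemma~\ref{lem:family}.

Suppose that there is a place $v\in\Sigma_p\setminus S$. Let $Z'$ be an irreducible component of $Z\cap V(f_v,w_v)$. Then $Z'\subset D_{S\cup\{v\}}$ by Lemma~\ref{lem:two}, and
\[
\dim Z'\geq2d-1-|S|\geq d>2.
\]
By Lemma~\ref{lem:red}, $Z'$ is not contained in $V(J)$. Of the $2d$ functions in Proposition~\ref{prop:param}, at least $|S|+2$ vanish on $Z'$, namely $f_v$, $w_v$ and the $f_{v'}$ with $v'\in S$. The others cut $Z'\cap V(\pi)$ down to the closed point, so
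\[
\dim\bigl(Z'\cap V(\pi)\bigr)\leq2d-2-|S|<\dim Z'.
\]
Hence $Z'$ is not contained in $V(\pi)$ either. Its generic point therefore lies in $Z\cap X\subset Y$ and in $D_{S\cup\{v\}}$. This contradicts the choice of $S$.
\end{proof}

\begin{thm}\label{thm:X}
Every prime in $X$ is pro-modular.
\end{thm}

\begin{proof}
Let $Y$ be a connected component of $X$. By Proposition~\ref{prop:seed}, it meets $\Spec\T_\xi$ for some $\xi$. By Lemma~\ref{lem:type}, $Y\subset\Spec R_\xi$. The irreducible components of $\Spec R$ that meet $Y$ have their generic points in $Y$, so they too lie in $\Spec R_\xi$. Let $W$ be the union of those among them that lie in $\Spec\T_\xi$, and let $W'$ be the union of the others. We must show that $W'$ is empty.

By Theorem~\ref{thm:patch}(1) and Proposition~\ref{prop:param}, each component of $\Spec\T_\xi$ is a component of $\Spec R$ of dimension $1+2d$. So $W$ is non-empty, and all its components have this dimension.

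Suppose that $W'\neq\varnothing$. As $Y$ is connected and open, it contains the generic point $\fr$ of some irreducible component of $W\cap W'$. Then $W$ and $W'$ disconnect the punctured spectrum of $R_\fr$. By Hartshorne's theorem \cite[Proposition~2.1]{Ha}, a noetherian local ring with disconnected punctured spectrum has depth at most one. Since $R_\fr$ is Cohen--Macaulay, $\fr$ has height one. It lies on $W$, so its dimension is $2d$. A minimal prime $\fp$ over $(\fr,\pi)$ therefore has dimension
\[
2d-1>d+6s.
\]

For each $v\in\Sigma\setminus\Sigma_p$, choose two elements of $G_v$ that topologically generate its maximal pro-$p$ quotient. Apply Proposition~\ref{prop:spec} to $\fp$, to these $2s$ elements, and to the set $B$ of Lemma~\ref{lem:dih}. We obtain a one-dimensional irreducible prime $\fq\supset\fp$ such that $\rho_\fq$ is not induced, together with a non-split lattice on which the chosen elements act by constant matrices. For $v\in\Sigma\setminus\Sigma_p$, the image of $G_v$ in this lattice is pro-$p$, because $\bar\chi|_{G_v}=1$. So all of $G_v$ acts by constant matrices.

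Since $\fq\in W\subset\Spec\T_\xi$, Theorem~\ref{thm:patch}(2) applies. But $\fq$ also lies on a component of $W'$, and that component is then contained in $\Spec\T_\xi$. This contradicts the definition of $W'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) Let $C$ be a component of dimension at least $1+2d$. By Proposition~\ref{prop:param}, $\dim C=1+2d$ and $C\not\subset V(\pi)$. By Lemma~\ref{lem:red}, $C\not\subset V(J)$. So its generic point lies in $X$, and is pro-modular by Theorem~\ref{thm:X}.

(2) Let $\fP$ be a minimal prime of $R_x$, with inverse image $\fp\subset R$. Propositions~\ref{prop:Rx}(2) and~\ref{prop:param} give
\[
1+2d\leq\dim R_x/\fP\leq\dim R/\fp\leq\dim R\leq1+2d.
\]
Hence $\dim R_x=1+2d$, and the equations in Proposition~\ref{prop:Rx}(1) form a regular sequence. Also $V(\fp)$ is a component of $\Spec R$ of dimension $1+2d$, so by (1) it lies in some $\Spec\T_\xi$. Thus every prime of $R_x$ containing $\fP$ is pro-modular. As $\fP$ was arbitrary, this proves (2).
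\end{proof}

\begin{rem}
The lower bound on $d$ was used only in Proposition~\ref{prop:seed} and Theorem~\ref{thm:X}. Without it, $R$ is still finite over a power series ring in $2d$ variables over $\cO$, and $R_x$ is still a complete intersection of dimension $1+2d$ whenever $m<2d$.
\end{rem}

\end{document}
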